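\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf A short proof of the innerness of additive derivations on central extensions of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ayupov and Kudaybergenov showed that the central extension $mix(M)$ of a properly infinite von Neumann algebra $M$ has only inner additive derivations. We give a short proof of their theorem. For each additive derivation $D$ we find five elements of $M$ such that $D$ is bounded on every central summand on which its values at these five elements are bounded. Linearity follows from boundedness, and the Kadison--Sakai theorem then gives innerness. Neither convergence in measure nor the theory of $C^*$-algebras over rings of measurable functions is needed.
\end{abstract}

\begin{center}
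{\bf Introduction}
\end{center}

This note concerns derivations on algebras of unbounded operators affiliated with a von Neumann algebra $M$.

By an \emph{additive derivation} on a complex algebra $\mathcal{A}$ we mean an additive map $D:\mathcal{A}\to\mathcal{A}$ with $D(xy)=D(x)y+xD(y)$ for all $x,y\in\mathcal{A}$. It is \emph{inner} if there is $a\in\mathcal{A}$ such that $D(x)=ax-xa$ for all $x\in\mathcal{A}$.

The classical Kadison--Sakai theorem (\cite{Kad}, \cite[Theorem 4.1.6]{Sak}) states that \emph{every complex-linear derivation of a von Neumann algebra into itself is inner}. For the algebra $LS(M)$ of locally measurable operators this can fail: Ber, Chilin and Sukochev \cite{BCS06} and Kusraev \cite{Kus06} found nonzero derivations on the commutative algebra $L^0(0,1)$. The type I case was analysed in \cite{AAK} and \cite{BPS}. Ayupov and Kudaybergenov \cite[Theorem 3.1]{AK} then proved that, for properly infinite $M$, all additive derivations on the central extension $mix(M)\subseteq LS(M)$ are inner.

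Their reduction to the Kadison--Sakai theorem has two stages. First, $D$ is shown to vanish on the center. This uses the topology of convergence locally in measure and a lemma from \cite{AAK} on derivations of algebras of measurable functions. Second, $mix(M)$ is shown to be a $C^*$-algebra over the ring of measurable functions, and an earlier automatic boundedness theorem for such algebras is applied.

Later papers treat larger algebras by longer arguments. Ber, Chilin and Sukochev proved that linear derivations on $LS(M)$ are continuous when $M$ is properly infinite \cite{BCS13}, and that continuous derivations are inner \cite{BCS14}. The type II$_1$ case was settled in \cite{BKS}, and additive derivations in the absence of finite type I summands are treated in \cite{HKS}. We do not reprove these extensions.

Our aim is to prove the theorem of \cite{AK} in full, with both stages replaced by one estimate in the operator norm. For each $n$ there is a single contraction $b_n\in M$ which detects the central summands on which $D$ is bounded by $n^2$ on the unit ball. There are also five contractions such that every $b_n$ is a product of $2n+3$ factors taken from them. By the Leibniz rule, $\|D(b_n)\|$ grows at most linearly on any summand where the five corresponding values of $D$ are bounded. Hence $D$ is bounded there. The only result on derivations that we use is the Kadison--Sakai theorem, and only for bounded derivations.

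The ingredients have the following origins. Block-diagonal operators with central entries are used in \cite[Lemma 3.2]{AK}, and the last step of our proof, the gluing of the implementing elements, is the same as in \cite{AK}. Writing a whole sequence as words in finitely many elements goes back to Sierpi\'nski \cite{Sie}. With control of the word length this is called \emph{strong distortion}, and it is a known way to bound length functions on groups and semigroups (see Cornulier's appendix to \cite{CF}, and \cite{MMR}). Related results for endomorphism rings and for unitary groups are in \cite{Mes} and \cite{Dow}. The construction of $b_n$ is the mixing argument behind the maximum principle of Boolean-valued analysis (see \cite{Kus00}). What we add is the combination of these devices in the present problem.

Section 1 recalls the central extension. Section 2 gives the factorization of sequences of contractions. The theorem is proved in Section 3.

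\begin{center}
\textbf{1. The central extension of a von Neumann algebra}
\end{center}

Throughout, $M$ is a von Neumann algebra with identity $\mathbf{1}$, operator norm $\|\cdot\|$ and closed unit ball $M_1$. No countability condition is imposed on $M$ or on its center.

A closed densely defined operator $x$ affiliated with $M$ is \emph{measurable} if the spectral projection of $|x|$ for some interval $(r,\infty)$ is finite. It is \emph{locally measurable} if there are central projections $z_n\uparrow\mathbf{1}$ such that each $xz_n$ is measurable. Under the strong sum and product the locally measurable operators form a $*$-algebra $LS(M)$ containing $M$ (see \cite{Yea}). The central projections of $M$ are central in $LS(M)$.

A \emph{central partition} is a family $\{z_j\}_{j\in J}$, of any cardinality, of mutually orthogonal central projections with supremum $\mathbf{1}$. Given such a partition and elements $x_j\in LS(M)$, exactly one $x\in LS(M)$ satisfies $z_jx=z_jx_j$ for all $j$ (see \cite[Proposition 1.1]{AAK}). It is called the \emph{mixing} of the $x_j$. The \emph{central extension} of $M$ is
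$$
mix(M)=\{x\in LS(M):\ \{z_jx\}_{j\in J}\subset M \mbox{ for some central partition } \{z_j\}_{j\in J}\}.
$$
If $\{z_j\}$ and $\{e_k\}$ are central partitions, then so is $\{z_je_k\}$. Thus one partition serves for any finite set of elements of $mix(M)$. In particular, $mix(M)$ is a $*$-subalgebra of $LS(M)$.

We put $\|y\|=\infty$ for $y\in mix(M)\setminus M$. For $y\in mix(M)$ and $r>0$, let $q$ be the spectral projection of $|y|$ for $(r,\infty)$, and denote by $c_r(y)$ the central support of $q$. If $z$ is a central projection, then the spectral projection of $|zy|=z|y|$ for $(r,\infty)$ is $zq$. Therefore
\begin{equation}\label{support}
\|zy\|\leq r\quad\Longleftrightarrow\quad z\,c_r(y)=0.
\end{equation}

\begin{center}
\textbf{2. Sequences in the unit ball of a properly infinite algebra}
\end{center}

The algebra $M$ is \emph{properly infinite} if it has no nonzero finite central projection. In this case the halving lemma \cite[Lemma 6.3.3]{KR} gives a projection $p\in M$ with $p\sim\mathbf{1}\sim\mathbf{1}-p$. Hence there are $u,v\in M$ such that
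\begin{equation}\label{isom}
u^*u=v^*v=\mathbf{1},\qquad v^*u=0.
\end{equation}

\textbf{Lemma 2.1.} \emph{Let $M$ be properly infinite and let $\{b_n\}_{n\geq1}$ be a sequence in $M_1$. There is a set $G\subset M_1$ of at most five elements such that each $b_n$ is a product of $2n+3$ factors from $G$.}

Proof. Put $w_n=u^nv$. By (\ref{isom}), $w_n^*w_n=\mathbf{1}$, and $w_m^*w_n=v^*u^{n-m}v=0$ for $m<n$. Thus the $w_n$ are isometries with mutually orthogonal ranges, and the block-diagonal series
$$
b=\sum_{n=1}^{\infty}w_nb_nw_n^*
$$
converges strongly to an element of $M_1$. Since
$$
b_n=w_n^*\,b\,w_n=v^*(u^*)^n\,b\,u^nv,
$$
we may take $G=\{u,u^*,v,v^*,b\}$. $\blacksquare$

\begin{center}
\textbf{3. Innerness of additive derivations on the central extension}
\end{center}

We now turn to the theorem of Ayupov and Kudaybergenov.

\medskip

\textbf{Theorem 3.1.} \emph{If $M$ is a properly infinite von Neumann algebra and $D$ is an additive derivation on $mix(M)$, then there is $a\in mix(M)$ such that $D(x)=ax-xa$ for all $x\in mix(M)$.}

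\medskip

We first record two consequences of the Leibniz rule. For a central projection $z$ we have $D(z)=D(z^2)=2zD(z)$. Since $(\mathbf{1}-2z)^2=\mathbf{1}$, this gives $D(z)=0$, and so
\begin{equation}\label{local}
D(zx)=zD(x),\qquad x\in mix(M).
\end{equation}
Next, $D(g_1\cdots g_m)=\sum_{k=1}^m g_1\cdots g_{k-1}D(g_k)g_{k+1}\cdots g_m$, whence
\begin{equation}\label{word}
\|zD(g_1\cdots g_m)\|\leq\sum_{k=1}^m\|zD(g_k)\|,\qquad g_1,\dots,g_m\in M_1.
\end{equation}

The next lemma shows that a given bound for $D$ can be tested on one element, the same for all central summands.

\medskip

\textbf{Lemma 3.2.} \emph{Let $D$ be an additive derivation on $mix(M)$ and let $r>0$. There is $b\in M_1$ such that, for every central projection $z$,}
$$
\|zD(b)\|\leq r\quad\Longrightarrow\quad \sup_{x\in M_1}\|zD(x)\|\leq r.
$$

Proof. For $x\in M_1$ write $e_x=c_r(D(x))$. Choose a well-ordering $\prec$ of $M_1$ and put
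$$
f_x=e_x\Bigl(\mathbf{1}-\bigvee_{y\prec x}e_y\Bigr).
$$
The central projections $f_x$ are mutually orthogonal, $f_x\leq e_x$, and $\bigvee_x f_x=\bigvee_x e_x$. The strong sum
$$
b=\sum_{x\in M_1}f_x\,x
$$
belongs to $M_1$ and satisfies $f_xb=f_xx$. By (\ref{local}), $f_xD(b)=f_xD(x)$.

Suppose that $\|zD(b)\|\leq r$. For each $x\in M_1$ we get $\|zf_xD(x)\|=\|f_xzD(b)\|\leq r$, so $zf_x=zf_xe_x=0$ by (\ref{support}). Hence $z$ is orthogonal to $\bigvee_x f_x=\bigvee_x e_x$. By (\ref{support}) again, $\|zD(x)\|\leq r$ for all $x\in M_1$. $\blacksquare$

\medskip

\textbf{Proof of Theorem 3.1.} For each $n\geq1$ let $b_n\in M_1$ be given by Lemma 3.2 with $r=n^2$. Let $G$ be the set given by Lemma 2.1 for this sequence. As $G$ is finite, there is a central partition $\{z_j\}_{j\in J}$ such that
$$
C_j=\max_{g\in G}\|z_jD(g)\|<\infty,\qquad j\in J.
$$
Fix $j$ and choose $n$ so large that $(2n+3)C_j\leq n^2$. By (\ref{word}),
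$$
\|z_jD(b_n)\|\leq(2n+3)C_j\leq n^2.
$$
The choice of $b_n$ now gives
\begin{equation}\label{bound}
\|z_jD(x)\|\leq n^2\qquad\mbox{for all } x\in M_1.
\end{equation}

Being additive, $D$ is $\mathbb{Q}$-linear. So (\ref{local}) and (\ref{bound}) show that $D$ maps $z_jM$ into itself and is norm continuous there. It is therefore $\mathbb{R}$-linear on $z_jM$. Moreover,
$$
2iD(i\mathbf{1})=D\bigl((i\mathbf{1})^2\bigr)=-D(\mathbf{1})=0,
$$
and so $D(ix)=iD(x)$ for all $x$. Thus $D$ restricts to a bounded complex-linear derivation of the von Neumann algebra $z_jM$. By the Kadison--Sakai theorem there is $a_j\in z_jM$ such that $D(x)=a_jx-xa_j$ for $x\in z_jM$.

Let $a\in mix(M)$ be the mixing of the $a_j$, so that $z_ja=a_j$ for all $j$. Given $x\in mix(M)$, take a central partition $\{e_k\}$ with $e_kx\in M$ for all $k$. For each $z=z_je_k$ we have $zx\in z_jM$, and hence
$$
zD(x)=D(zx)=a_jzx-zxa_j=z(ax-xa).
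$$
These projections $z$ form a central partition, so $D(x)=ax-xa$ by the uniqueness of mixings. $\blacksquare$

\medskip

\textbf{Remark.} Proper infiniteness was used only through (\ref{isom}). The hypothesis cannot be omitted, since $mix(L^\infty(0,1))=L^0(0,1)$ has nonzero derivations. Note also that $mix(M)=M$ for a factor $M$, so any proof of Theorem 3.1 must use or reprove the Kadison--Sakai theorem for infinite factors.

\medskip

If $M$ is of type III, it has no nonzero finite projections. Every measurable operator is then bounded, and $LS(M)=mix(M)$ by the definitions. The same equality holds for type I algebras \cite[Proposition 1.6]{AAK}, and it passes to the direct sum of two algebras. We thus recover \cite[Corollary 3.4]{AK} as well.

\medskip

\textbf{Corollary 3.3.} \emph{If $M=N\oplus K$, where $N$ is of type} I$_\infty$ \emph{and $K$ is of type} III \emph{(either may be zero), then all additive derivations on $LS(M)$ are inner.}

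\end{document}
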